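\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\proj}{\mathbf{P}}
\newcommand{\Ql}{\mathbf{Q}_\ell}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Oct}{\mathbb{O}}
\DeclareMathOperator{\Gr}{Gr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introproposition}[introtheorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Injective morphisms in codimension two]{INJECTIVE MORPHISMS AND HARTSHORNE'S CODIMENSION TWO PROBLEM IN CHARACTERISTIC TWO}
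\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hartshorne's conjecture, set-theoretic complete intersection, injective morphism, octonions, positive characteristic}
\subjclass[2020]{Primary: 14M07, Secondary: 14M10, 14G17, 14F20}

\begin{abstract}
We show that Hartshorne's conjecture on subvarieties of codimension two is false up to universal homeomorphism. In characteristic $2$ we construct a smooth Fano fivefold which maps injectively to $\proj^7$, and a smooth Fano sevenfold which maps injectively to $\proj^9$. Each image is locally the zero set of two functions, but it is not the intersection of two hypersurfaces, and it does not have the Betti numbers of a complete intersection. We then obtain infinitely many examples of general type. The images are singular, so the conjecture for closed embeddings is not decided here.
\end{abstract}

\maketitle

\tableofcontents

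\section*{Introduction}

Let $k$ be an algebraically closed field. We are concerned with smooth projective varieties over $k$ which can be placed in a projective space of only slightly larger dimension. Hartshorne \cite{Hartshorne} conjectured in 1974 that a smooth subvariety of $\proj^N$ of dimension $n>2N/3$ is a complete intersection. The central case is that of codimension two, where the range is $N\geq 7$ and the conjecture is tied to the splitting of vector bundles of rank two. Indecomposable bundles of rank two are known only for $N\leq 5$. The first one on $\proj^5$ was found by Tango \cite{Tango} in characteristic two, and others are due to Kumar, Peterson and Rao \cite{KPR}; see \cite{RR} for a recent account.

Much of the evidence for the conjecture is topological. A complete intersection of dimension $n$ has the cohomology of projective space in degrees $i<n$. Barth \cite{Barth} proved that every smooth complex subvariety of dimension $n$ has this property in degrees $i\leq 2n-N$. In codimension two, the gap between the two ranges is the single degree $n-1$. Theorems of this kind use little of the scheme structure. They hold in every characteristic for closed sets which are locally cut out by the right number of equations \cite{Lyubeznik, Bondarko}, and they hold for injective morphisms as well as for embeddings (see Proposition \ref{barth}). Over $\mathbf{C}$, injective morphisms to small projective spaces have been studied by G\"orlach \cite{Gorlach}.

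This leads to the following topological form of the problem. \emph{If a smooth projective variety of dimension $n\geq 5$ maps injectively to $\proj^{n+2}$, is its image the intersection of two hypersurfaces? Does it at least have the cohomology of projective space in degree $n-1$?} In positive characteristic, this is what the conjecture becomes after inverting the Frobenius morphism, since an injective projective morphism induces a closed embedding of perfections. For $n=3$ the Segre threefold in $\proj^5$ gives a negative answer. We know of no earlier example with $n\geq 4$, in any characteristic. We answer both questions in the negative within Hartshorne's range.

\begin{introtheorem}\label{main}
Let $k$ be algebraically closed of characteristic $2$, and let $n=5$ or $n=7$. There exist a smooth Fano variety $X$ of dimension $n$ and an injective morphism
\[
\pi\colon X\longrightarrow \proj^{n+2},
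\]
birational onto its image $Z$, with the following properties.
\begin{enumerate}[(a)]
\item Locally for the Zariski topology, $Z$ is the zero set of two regular functions.
\item The Betti number $b_{n-1}(Z)=b_{n-1}(X)$ is equal to $2$.
\item The set $Z$ is not the intersection of two hypersurfaces. More generally, no injective morphism from $X$ to a projective space has a set-theoretic complete intersection as its image.
\end{enumerate}
\end{introtheorem}

The morphism $\pi$ is ramified and $Z$ is not normal. Thus Theorem \ref{main} does not settle Hartshorne's conjecture for smooth subvarieties, nor its version for vector bundles. It does show that a proof of either, valid in all characteristics, has to use the scheme structure of the subvariety: the \'etale topology of the pair $(\proj^N,Z)$ and the local number of set-theoretic equations are not enough.

\medskip

Section \ref{sec1} collects two tools. The first is the projection of a quadric from its nucleus, which is bijective in characteristic two; this is the map on which Tango's bundle rests. The second consists of the Lefschetz and Barth theorems, in the form we need.

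Theorem \ref{main} is proved in Section \ref{sec2}. We treat the fivefold first, since it needs only one projection. The sevenfold needs three, and is obtained from the octonions. Let $V$ be the space of octonions of trace zero, with norm $q$. In characteristic two $V$ contains the unit $e$, and the quadric $\{q=0\}$ projects bijectively onto $\proj(V/ke)$. This projection, together with a family of three-dimensional subspaces of $V$, appears in Maccan's description \cite{Maccan} of the two exotic homogeneous spaces of type $G_2$. We use both objects, for pairs of octonions, and first reach codimension three.

\begin{introproposition}\label{intro_eight}
In characteristic $2$, the variety
\[
Y=\{[x:y]\in\proj(V\oplus V)\ :\ q(x)=q(y)=0,\ xy=0\}
\]
is a smooth eightfold which maps injectively to $\proj^{11}$. Its image cannot be defined set-theoretically by fewer than five equations.
\end{introproposition}

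The image of $Y$ still lies on a quadric. A suitable hyperplane section of this quadric has a nucleus, and the corresponding section of $Y$ is smooth. One more projection then gives the sevenfold in $\proj^9$.

In Section \ref{sec3} we observe that the three examples attain Barth's bound, and that Zak's theorem on linear normality does not extend to injective morphisms. We also show that the phenomenon is not confined to Fano varieties.

\begin{introproposition}\label{intro_general}
In characteristic $2$, for $n=5$ and $n=7$, there are infinitely many pairwise non-isomorphic smooth $n$-folds with ample canonical bundle which admit an injective morphism to $\proj^{n+2}$ satisfying (a), (b) and (c).
\end{introproposition}

The section closes with a problem on multiple structures. Explicit equations for the sevenfold are listed in the Appendix.

\section{Preliminary work on injective morphisms}\label{sec1}

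\subsection{Setting and notation}

Unless stated otherwise, $k$ is algebraically closed of characteristic $2$. Varieties are integral, points are $k$-points, and closed subsets carry their reduced structure. The space $\proj(U)$ parametrizes the lines of a vector space $U$. For $X\subset \proj(U)$, we write $\widehat X\subset U\setminus\{0\}$ for the punctured cone over $X$. A closed subset of $\proj^N$ of pure codimension $c$ is a \emph{set-theoretic complete intersection} if it is the common zero set of $c$ forms.

We fix an odd prime $\ell$. We write $H^i(X)$ for \'etale cohomology with coefficients in $\Ql$ and $b_i(X)$ for its dimension, and we ignore Tate twists. The following standard results are used.
\begin{itemize}
\item A universal homeomorphism induces an equivalence between the categories of \'etale sheaves \cite[Exp.~VIII, 1.1]{SGA4}.
\item If $U$ is affine of dimension $N$, then $H^j(U)=0$ for $j>N$ \cite[VI.7.2]{Milne}.
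\item If $X$ is a smooth hyperplane section of a smooth projective variety $Y$, then $H^i(Y)\to H^i(X)$ is bijective for $i<\dim X$ (weak Lefschetz, \cite[VI.7.1]{Milne}).
\item If $X$ is smooth projective of dimension $n$ and $h$ is an ample class, then multiplication by $h^{n-i}$ is injective on $H^i(X)$ for $i\leq n$ (hard Lefschetz, \cite[4.1.1]{Deligne}).
\end{itemize}

Let $X$ be projective and let $\pi\colon X\to\proj^N$ be injective on points, with image $Z$. Then $X\to Z$ is finite and surjective. Its diagonal is surjective, so it is radicial. It is therefore a universal homeomorphism, and $H^i(Z)=H^i(X)$ for all $i$. If $X$ is a variety and $\pi$ is unramified at one point, then the extension $k(Z)\subset k(X)$ is both separable and purely inseparable, so $X\to Z$ is birational.

\subsection{Projecting from a nucleus}

\begin{definition}
Let $F$ be a quadratic form on a vector space $U$. A \emph{nucleus} of $F$ is a vector $\nu$ in the radical of the polar form of $F$ such that $F(\nu)=1$.
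\end{definition}

\begin{lemma}\label{nucleus}
Let $\nu$ be a nucleus of $F$, and let $C=\{F=0\}\subset U$.
\begin{enumerate}[(a)]
\item The projection $U\to U/k\nu$ restricts to a bijection $C\to U/k\nu$.
\item The square of any form on $U$ agrees on $C$ with the pull-back of a form on $U/k\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a complement $U'$ of $k\nu$. For $z\in k$ and $u\in U'$ we have $F(z\nu+u)=z^2+F(u)$. Each element of $k$ has exactly one square root, which gives (a). The square of a polynomial in $z$ and $u$ involves $z$ only through $z^2$, and $z^2=F(u)$ on $C$. This gives (b).
\end{proof}

Part (b) lets us transport local equations.

\begin{lemma}\label{descent}
Let $X\subset D\subset\proj^M$ be closed subsets and let $\pi\colon D\to\proj^N$ be a bijective linear projection. Assume that every form on $\proj^M$ has a positive power which agrees on $\widehat D$ with the pull-back of a form on $\proj^N$. If $X$ is locally the zero set of two regular functions on $D$, then $\pi(X)$ is locally the zero set of two regular functions on $\proj^N$.
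\end{lemma}

\begin{proof}
After clearing denominators, $X$ is defined near a given point of $D$ by two forms. Suitable powers of these are pull-backs of forms $g_1,g_2$. Since $\pi$ is proper and bijective, it is a homeomorphism. Hence $g_1$ and $g_2$ define $\pi(X)$ near the image of the point.
\end{proof}

\subsection{Cohomological constraints}

The obstruction we use is classical.

\begin{lemma}\label{lefschetz}
If $Z\subset\proj^N$ is the common zero set of $c\geq1$ forms of positive degree, then $H^i(\proj^N)\to H^i(Z)$ is bijective for $i<N-c$.
\end{lemma}

\begin{proof}
The complement $U$ of $Z$ is the union of $c$ affine open sets with affine intersections. By the Mayer--Vietoris spectral sequence, $H^j(U)=0$ for $j\geq N+c$. Since $U$ is smooth, Poincar\'e duality gives $H^i_{\mathrm c}(U)=0$ for $i\leq N-c$. Now use the exact sequence
\[
H^i_{\mathrm c}(U)\longrightarrow H^i(\proj^N)\longrightarrow H^i(Z)\longrightarrow H^{i+1}_{\mathrm c}(U).\qedhere
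\]
\end{proof}

The next statement serves only to show that our examples are extremal. The argument is the proof of Barth's theorem by hard Lefschetz given in \cite{Hartshorne}.

\begin{proposition}\label{barth}
Let $X$ be a smooth projective variety of dimension $n$ and let $\pi\colon X\to\proj^N$ be injective. Then $H^i(\proj^N)\to H^i(X)$ is bijective for $i\leq 2n-N$.
\end{proposition}

\begin{proof}
Let $j\colon Z\to\proj^N$ be the inclusion of the image, let $c=N-n$, and let $h$ be the hyperplane class. Since $X\to Z$ is a universal homeomorphism, the dualizing complex of $Z$ is $\Ql[2n]$. Hence $j^!\Ql=\Ql[-2c]$. So $H^*_Z(\proj^N)$ is a free $H^*(Z)$-module on one generator of degree $2c$, whose image in $H^{2c}(\proj^N)$ is $\pi_*[X]=mh^c$ with $m>0$. The composite
\[
H^i(Z)\simeq H^{i+2c}_Z(\proj^N)\longrightarrow H^{i+2c}(\proj^N)\longrightarrow H^{i+2c}(Z)
\]
is induced by $j^!\Ql\to j^*\Ql$, so it is multiplication by $mh^c$. By hard Lefschetz on $X$, it is injective for $i\leq n-c$. In this range $b_i(X)\leq b_{i+2c}(\proj^N)=b_i(\proj^N)$. Finally $H^i(\proj^N)\to H^i(X)$ is injective, because $\pi^*h$ is ample.
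\end{proof}

\section{Case of codimension two}\label{sec2}

\subsection{Reductions and strategy}

By Lemma \ref{lefschetz}, a set-theoretic complete intersection of dimension $n$ has $b_{n-1}\leq 1$. So part (c) of Theorem \ref{main} follows from part (b).

In both dimensions we start from a smooth variety $X\subset\proj^M$ with $b_{n-1}(X)=2$. We enclose it in an intersection of quadrics $D$ which projects bijectively onto $\proj^{n+2}$, by repeated use of Lemma \ref{nucleus}. By Lemma \ref{descent}, it then remains to find two local equations for $X$ in $D$, and one point where the projection is unramified.

\subsection{The fivefold}\label{five}

Let $p_{ij}$ be the Pl\"ucker coordinates on $\Gr(2,5)\subset\proj(\Lambda^2k^5)$, and set
\[
X=\Gr(2,5)\cap\{p_{12}=p_{34}\}\subset\proj^8.
\]
The hyperplane is given by an alternating form $\eta$ of rank $4$ on $k^5$. It is tangent to the Grassmannian at $[u\wedge v]$ only if $\eta(u',v)+\eta(u,v')=0$ for all $u',v'$, that is, only if $u$ and $v$ lie in the kernel of $\eta$. This kernel is a line, so $X$ is a smooth fivefold. It is connected, being an ample divisor, and $\omega_X=\OO_X(-4)$ by adjunction. The Grassmannian has two Schubert cells of codimension two, so weak Lefschetz gives $b_4(X)=2$.

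Write $z=p_{12}=p_{34}$ and $x_i=p_{i5}$. The five Pl\"ucker quadrics become
\[
F=z^2+p_{13}p_{24}+p_{14}p_{23}
\]
and
\begin{align*}
R_1&=x_2z+x_3p_{24}+x_4p_{23}, & R_2&=x_1z+x_3p_{14}+x_4p_{13},\\
R_3&=x_4z+x_1p_{24}+x_2p_{14}, & R_4&=x_3z+x_1p_{23}+x_2p_{13}.
\end{align*}
The $R_i$ are the coordinates of $x\wedge y$, where $x=(x_1,\dots,x_4)\in k^4$ and $y\in\Lambda^2k^4$ has coordinates $p_{ij}$ with $i<j\leq4$.

\begin{proof}[Proof of Theorem \ref{main} for $n=5$]
Let $D=\{F=0\}\subset\proj^8$. The vector $\nu$ with $z=1$ and all other coordinates zero is a nucleus of $F$. By Lemma \ref{nucleus}, forgetting $z$ defines a bijective morphism $\pi\colon D\to\proj^7$. In particular $\pi$ is injective on $X$.

The derivatives of $R_1,\dots,R_4$ in the direction $\nu$ are $x_2,x_1,x_4,x_3$. So $\nu$ is not tangent to $\widehat X$ where $x\neq0$. Thus $\pi|_X$ is unramified on this nonempty open set, and is birational onto its image.

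We now find local equations for $X$ in $D$. Where $y\neq0$, the equation $F=0$ says that $y$ is decomposable. It then defines a plane $L_y\subset k^4$, and $x\wedge y=0$ means that the image of $x$ in $k^4/L_y$ is zero. Locally this amounts to two equations.

It remains to treat the points where $x\neq0$. The permutations of $\{1,2,3,4\}$ which preserve the partition $\{1,2\},\{3,4\}$ preserve $X$ and $D$, and they are transitive on the indices. So we may assume $x_1\neq0$. Set
\[
G_3=x_1R_3+x_4R_2,\qquad G_4=x_1R_4+x_3R_2.
\]
Expanding gives $zR_2+p_{13}R_3+p_{14}R_4=x_1F$. Multiplying by $x_1$, we obtain
\[
R_2^2+p_{13}G_3+p_{14}G_4=x_1^2F.
\]
Hence, on $D$, the equations $G_3=G_4=0$ imply $R_2=0$, and then $R_3=R_4=0$. They also imply $R_1=0$, because $\sum x_iR_i=0$. So $G_3$ and $G_4$ define $X$ in $D\cap\{x_1\neq0\}$. Lemma \ref{descent} now gives (a), and (b) was shown above.
\end{proof}

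\subsection{Pairs of octonions}

Let $\Oct$ be the octonion algebra over $k$, with unit $e$, norm $q$ and nondegenerate polar form $\langle\,,\rangle$. The conjugate of $x$ is $\bar x=\langle x,e\rangle e-x$. We use the following identities, valid in all characteristics \cite[\S1.2 and \S1.3]{SV}:
\begin{gather}
q(xy)=q(x)q(y),\qquad \langle xy,xz\rangle=q(x)\langle y,z\rangle,\label{norm}\\
\langle x_1y_1,x_2y_2\rangle+\langle x_1y_2,x_2y_1\rangle=\langle x_1,x_2\rangle\langle y_1,y_2\rangle,\label{exchange}\\
\langle xy,z\rangle=\langle y,\bar xz\rangle=\langle x,z\bar y\rangle,\label{adjoint}\\
\bar x(xy)=q(x)y,\qquad \overline{xy}=\bar y\,\bar x.\label{conj}
\end{gather}

Let $V=e^\perp$, of dimension $7$. Since the characteristic is two, $e\in V$, and $\bar x=x$ for all $x\in V$. We have $V^\perp=ke$ and $q(e)=1$, so $e$ is a nucleus of $q|_V$. The polar form descends to a nondegenerate alternating form on $W=V/ke$. The quadric $Q=\{q=0\}\subset\proj(V)$ does not contain $[e]$, so it is smooth. By Lemma \ref{nucleus} it maps bijectively onto $\proj(W)=\proj^5$, and hence has the Betti numbers of $\proj^5$.

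\begin{lemma}\label{annihilator}
For $x\in\widehat Q$, set $S_x=\{y\in\Oct: xy=0\}$ and $E_x=S_x\cap V$.
\begin{enumerate}[(a)]
\item The space $S_x$ equals $x\Oct$ and has dimension $4$, and $q$ vanishes on it.
\item The space $E_x$ has dimension $3$ and contains $x$.
\item A vector $y\in V$ with $q(y)=0$ lies in $E_x$ if and only if it is orthogonal to $E_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{conj}, $x\Oct\subset S_x$. Choose $u$ with $\langle x,u\rangle=1$. Polarizing \eqref{conj} gives $x(uy)+\bar u(xy)=y$ for all $y$, so $S_x\subset x\Oct$. The kernel and the image of multiplication by $x$ therefore coincide, and have dimension $4$. The norm vanishes on $x\Oct$ by \eqref{norm}.

(b) By (a), $S_x^\perp=S_x$ and $e\notin S_x$. So $S_x$ is not contained in $e^\perp$, and $\dim E_x=3$. Moreover $x=xe\in S_x$.

(c) The space $E_x$ is totally isotropic, which gives one implication. Conversely, the orthogonal of $E_x$ in $\Oct$ is $S_x^\perp+V^\perp=S_x+ke$. Write $y=s+\lambda e$ with $s\in S_x$. As $y$ and $e$ lie in $V$, so does $s$. Hence $0=q(y)=\lambda^2$, and $y=s\in E_x$.
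\end{proof}

The spaces $S_x$ and $E_x$ are kernels of maps of constant rank, so they form vector bundles $\mathcal S$ and $\mathcal E$ on $Q$. Multiplication by $x$ and pairing with $e$ give exact sequences
\[
0\to\mathcal S\to\Oct\otimes\OO_Q\to\mathcal S(1)\to0,\qquad
0\to\mathcal E\to\mathcal S\to\OO_Q\to0.
\]
Since the Picard group of $Q$ is freely generated by $\OO_Q(1)$, they show that $\det\mathcal E=\det\mathcal S=\OO_Q(-2)$.

Let $Y\subset\proj(V\oplus V)$ be the closed set defined by $q(x)=q(y)=0$ and $xy=0$. By \eqref{conj}, it is invariant under the exchange of $x$ and $y$. By \eqref{adjoint}, we have
\begin{equation}\label{orth}
\langle x,y\rangle=\langle xy,e\rangle=0\quad\text{on } Y.
\end{equation}

\begin{lemma}\label{eightfold}
The set $Y$ is a smooth variety of dimension $8$, with $\omega_Y=\OO_Y(-6)$ and $b_6(Y)=2$. At a point $(x,y)$ with $x\neq0$, the tangent space to $\widehat Y$ is
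\[
T=\{(x',y')\in V\oplus V\ :\ \langle x,x'\rangle=0,\ x'y+xy'=0\}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{annihilator}, the open set $Y_1=\{x\neq0\}$ is the total space of the bundle $\mathcal E(1)$ over $Q$. The same holds for $Y_2=\{y\neq0\}$. These two open sets cover $Y$ and meet each other, so $Y$ is smooth and irreducible of dimension $8$.

The canonical bundle of $Y_1$ is the pull-back of $\omega_Q\otimes\det(\mathcal E(1))^{-1}=\OO_Q(-6)$. The complement $Y\setminus Y_1$ is a copy of $Q$, of codimension three. Hence $\omega_Y=\OO_Y(-6)$.

We have $H^i_{\mathrm c}(Y_1)=H^{i-6}(Q)$, and $Q$ has no cohomology in odd degrees. The exact sequence for $Y_1\subset Y$ thus gives $b_6(Y)=b_0(Q)+b_6(Q)=2$.

Finally, the tangent space to $\widehat Y$ has dimension $9$ and is contained in $T$. For an element of $T$, the vector $x'$ lies in a hyperplane of $V$ and determines $y'$ modulo $E_x$. So $\dim T\leq 6+3$, and the two spaces are equal.
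\end{proof}

\begin{proof}[Proof of Proposition \ref{intro_eight}]
Apply Lemma \ref{nucleus} to each factor. The linear map $V\oplus V\to W\oplus W$ restricts to a bijection
\begin{equation}\label{first}
\{q(x)=q(y)=0\}\longrightarrow W\oplus W.
\end{equation}
It therefore induces an injective morphism $Y\to\proj(W\oplus W)=\proj^{11}$. If the image were the zero set of at most four forms, Lemma \ref{lefschetz} would give $b_6(Y)=1$. This contradicts Lemma \ref{eightfold}.
\end{proof}

\subsection{The sevenfold}\label{seven}

Fix $a,b\in V$ with $\langle a,b\rangle=1$, and consider the linear form
\[
\varphi(x,y)=\langle a,x\rangle+\langle b,y\rangle
\]
on $V\oplus V$. Let $X=Y\cap\{\varphi=0\}\subset\proj^{12}$. The condition $\langle a,b\rangle=1$ is used twice: it makes $X$ smooth, and it provides a third nucleus.

\begin{lemma}\label{smooth}
The hyperplane section $X$ is a smooth variety of dimension $7$, with $\omega_X=\OO_X(-5)$ and $b_6(X)=2$.
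\end{lemma}

\begin{proof}
Suppose that $\varphi$ vanishes on the tangent space to $\widehat Y$ at some point $(x,y)$. Exchanging $(x,a)$ and $(y,b)$ if necessary, we may assume $x\neq0$. Then $\varphi$ is a linear combination of the equations of $T$ in Lemma \ref{eightfold}. So there are $\lambda\in k$ and $u\in\Oct$ such that
\[
\langle a,x'\rangle+\langle b,y'\rangle=\lambda\langle x,x'\rangle+\langle u,x'y+xy'\rangle\qquad\text{for all }x',y'\in V.
\]
By \eqref{adjoint}, and because $V^\perp=ke$, this means that
\[
a\equiv\lambda x+uy,\qquad b\equiv xu\pmod{ke}.
\]
In particular $uy$ and $xu$ lie in $V$. Thus $\langle u,y\rangle=\langle uy,e\rangle=0$, and
\[
\langle a,b\rangle=\lambda\langle x,xu\rangle+\langle uy,xu\rangle.
\]
By \eqref{norm}, $\langle x,xu\rangle=q(x)\langle e,u\rangle=0$. By \eqref{exchange},
\[
\langle uy,xu\rangle=\langle u,x\rangle\langle y,u\rangle-\langle uu,xy\rangle=0.
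\]
So $\langle a,b\rangle=0$, a contradiction.

Hence $X$ is smooth. It is connected, being an ample divisor. The other two assertions follow from Lemma \ref{eightfold}, by adjunction and weak Lefschetz.
\end{proof}

Let $D\subset\proj(V\oplus V)$ be the closed set
\[
D=\{q(x)=q(y)=\langle x,y\rangle=\varphi(x,y)=0\}.
\]
It contains $X$ by \eqref{orth}. Let $K\subset\ker\varphi$ be the three-dimensional space spanned by $(e,0)$, $(0,e)$ and $(b,a)$.

\begin{lemma}\label{projection}
The projection from $\proj(K)$ defines a bijective morphism
\[
\pi\colon D\longrightarrow\proj(\ker\varphi/K)=\proj^9.
\]
The fourth power of any form agrees on $\widehat D$ with the pull-back of a form on $\proj^9$.
\end{lemma}

\begin{proof}
The linear form $\varphi$ and the quadratic form $F(x,y)=\langle x,y\rangle$ both descend to $W\oplus W$. Let $H\subset W\oplus W$ be the kernel of $\varphi$. The bijection \eqref{first} maps the affine cone over $D$ onto $H\cap\{F=0\}$.

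Let $\nu\in H$ be the class of $(b,a)$. The polar form of $F$, evaluated on $\nu$ and $(x,y)$, is $\langle b,y\rangle+\langle x,a\rangle=\varphi(x,y)$. Moreover $F(\nu)=1$. So $\nu$ is a nucleus of $F|_H$. By Lemma \ref{nucleus}, the cone $H\cap\{F=0\}$ maps bijectively onto $H/k\nu=\ker\varphi/K$, which has dimension $10$.

For the last assertion, argue as in Lemma \ref{nucleus}(b). Squaring a form eliminates the coordinates along $(e,0)$ and $(0,e)$. Squaring again eliminates the coordinate along $\nu$.
\end{proof}

\begin{lemma}\label{local}
The variety $X$ is locally the zero set of two regular functions on $D$.
\end{lemma}

\begin{proof}
By symmetry it suffices to work where $x\neq0$. By Lemma \ref{annihilator}(b), $\OO_Q(-1)$ is a subbundle of $\mathcal E$. So, locally on $Q$, the bundle $\mathcal E$ has a frame $s_0,s_1,s_2$ with $s_0([x])$ proportional to $x$. By Lemma \ref{annihilator}(c), a point $[x:y]$ of $D$ lies in $X$ if and only if $\langle s_i([x]),y\rangle=0$ for $i=0,1,2$. The equation with $i=0$ holds on all of $D$, so two equations remain.
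\end{proof}

\begin{lemma}\label{ramification}
Let $\Sigma_r\subset\widehat X$ be the set of points where the tangent space to $\widehat X$ meets $K$ in dimension at least $r$. Then $\Sigma_1$ is a nonempty proper closed subset, $\Sigma_2$ has codimension at least two, and $\Sigma_3$ is empty.
\end{lemma}

\begin{proof}
By Lemma \ref{eightfold} and symmetry, a vector $(\alpha e,\beta e)$ is tangent to $\widehat X$ at $(x,y)$ if and only if $\alpha y+\beta x=0$. So $\Sigma_3$ is empty, and the set $\Delta\subset\widehat X$ where $x$ and $y$ are linearly dependent satisfies $\Sigma_2\subset\Delta\subset\Sigma_1$. Now $\Delta$ is the cone over a hyperplane section of the six-dimensional variety $\proj^1\times Q\subset\proj(V\oplus V)$, which spans the ambient space. Hence $\Delta$ is nonempty and has codimension two in $\widehat X$.

It remains to find a point outside $\Sigma_1$. Choose $x\in\widehat Q$ with $\langle b,x\rangle\neq0$. The vectors $y\in E_x$ with $\langle b,y\rangle=\langle a,x\rangle$ form an affine plane, so one of them is not proportional to $x$. This gives a point $(x,y)\in\widehat X\setminus\Delta$. Suppose that $(\alpha e+\gamma b,\beta e+\gamma a)$ is tangent there. The first equation of $T$ reads $\gamma\langle x,b\rangle=0$. So $\gamma=0$, and then $\alpha=\beta=0$.
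\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=7$]
By Lemma \ref{smooth}, $X$ is a smooth Fano variety satisfying (b). The morphism $\pi\colon X\to\proj^9$ is injective by Lemma \ref{projection}. It is generically unramified by Lemma \ref{ramification}, and hence birational onto its image. Property (a) follows from Lemmas \ref{descent}, \ref{projection} and \ref{local}.
\end{proof}

\begin{remark}
Over $\mathbf{C}$, the analogue of $Y$ is known as a general linear section of codimension two of the spinor tenfold; see \cite{BFM, Kuznetsov} for these sections. The proofs above do not rely on this identification.
\end{remark}

\section{Consequences and higher degrees}\label{sec3}

From now on we write $X_5$ and $X_7$ for the varieties of Subsections \ref{five} and \ref{seven}.

\subsection{The theorems of Barth and Zak}

The \emph{injection dimension} of a projective variety is the least $N$ such that it admits an injective morphism to $\proj^N$ \cite{Gorlach}.

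\begin{corollary}
The injection dimensions of $X_5$, $X_7$ and $Y$ are $7$, $9$ and $11$. In each case the conclusion of Proposition \ref{barth} fails in the first degree beyond its range.
\end{corollary}

\begin{proof}
We have $b_4(X_5)=b_6(X_7)=b_6(Y)=2$. For an injective morphism to $\proj^N$, Proposition \ref{barth} therefore requires $10-N\leq3$, $14-N\leq5$ and $16-N\leq5$ respectively. The morphisms of Section \ref{sec2} give equality.
\end{proof}

Zak's theorem on linear normality \cite{Zak} says that a smooth $n$-fold embedded nondegenerately in $\proj^N$, with $3n>2(N-1)$, is embedded by a complete linear system.

\begin{corollary}
In characteristic two, Zak's theorem does not extend from embeddings to injective birational morphisms, even in codimension two.
\end{corollary}

\begin{proof}
The pairs $(n,N)=(5,7)$ and $(7,9)$ satisfy the inequality. Both morphisms $\pi$ are ramified. For $X_7$ this is Lemma \ref{ramification}. For $X_5$, the nucleus $\nu$ is tangent everywhere to the cone over the quadric threefold $\{x=0\}\subset X_5$. As $\pi^*\OO(1)$ is very ample, the linear system defining $\pi$ is not complete.
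\end{proof}

The same observation shows that $Z$ is not normal: otherwise the finite birational morphism $X\to Z$ would be an isomorphism.

\begin{remark}
The construction needs characteristic two. In any other characteristic, a point $w$ of $\proj^8\setminus X_5$ is a bivector of rank four, so it lies in $\proj(\Lambda^2L)$ for a four-dimensional subspace $L\subset k^5$. In the linear space $\proj^8\cap\proj(\Lambda^2L)$, the variety $X_5$ cuts out a quadric of rank at least four. A general line through $w$ in that space meets the quadric in two distinct points. So no linear projection of $X_5$ to $\proj^7$ is injective.
\end{remark}

\subsection{Examples of general type}

Let $X=X_n$ with $n\in\{5,7\}$, and put $N=n+2$. A tuple $f$ of $N+1$ forms of degree $d\geq1$ without common zeros defines a finite flat morphism $f\colon\proj^N\to\proj^N$. Let
\[
X_f=\{(P,\xi)\in\proj^N\times X\ :\ f(P)=\pi(\xi)\}
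\]
be the fibre product, with its scheme structure, and let $\pi_f\colon X_f\to\proj^N$ be the first projection. Generic smoothness is not available in characteristic two, so we count dimensions.

\begin{lemma}\label{bertini}
For general $f$, the scheme $X_f$ is a smooth variety of dimension $n$.
\end{lemma}

\begin{proof}
Let $\widehat\pi\colon\widehat X\to k^{N+1}$ be the linear map on cones. The locus $\Gamma_r\subset \widehat X$ where $d\widehat\pi$ has a kernel of dimension $r$ has codimension at least $r$. For $n=7$ this is Lemma \ref{ramification}. For $n=5$ it holds because the kernel is contained in $k\nu$ and is generically zero.

Work over a standard affine chart $U\subset\proj^N$, on which $f$ is a polynomial map to $k^{N+1}$. Over $U$, the scheme $X_f$ is defined in $U\times\widehat X$ by the $N+1$ equations $f(P)=\widehat\pi(\xi)$. It is smooth of dimension $n$ at $(P,\xi)$ provided that $df_P$ maps $k^N$ onto the cokernel of $d\widehat\pi_\xi$. For $\xi\in\Gamma_r$ this cokernel has dimension $r+2$, and the non-surjective linear maps $k^N\to k^{r+2}$ have codimension $n+1-r$.

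The value and the differential of $f$ at $P$ can be prescribed arbitrarily. So, for a fixed pair $(P,\xi)\in U\times\Gamma_r$, the tuples $f$ for which the equations hold and surjectivity fails have codimension $(N+1)+(n+1-r)$. The pairs form a set of dimension at most $N+n+1-r$. Hence a general $f$ has no such pair.

Thus $X_f$ is smooth of pure dimension $n$. The morphism $\pi_f$ is injective, so two connected components would have disjoint images of dimension $n$ in $\proj^{n+2}$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{intro_general}]
Take $f$ as in Lemma \ref{bertini}. The image of $\pi_f$ is $f^{-1}(Z)$, so it satisfies (a).

The morphism $X_f\to X$ is finite and surjective, hence injective on cohomology. So $b_{n-1}(X_f)\geq2$, which already gives (c). To obtain equality, we compare complements. Put $U=\proj^N\setminus Z$ and let $\mathcal K$ be the kernel of the trace map $f_*\Ql\to\Ql$, so that $f_*\Ql=\Ql\oplus\mathcal K$. Since source and target of $f$ have the same Betti numbers, $H^i(\proj^N,\mathcal K)=0$ for all $i$. We must show that $H^{n-1}(X,\pi^*\mathcal K)=0$.

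For this, consider the weighted projective space $P'$ with coordinates $t_0,\dots,t_N$ of weight $1$, together with the coordinates of the ambient space $\proj^M$ of $X$, given weight $d$. Let $C\subset P'$ be the cone over $X$, that is, the closed set where the second group of coordinates lies in the affine cone over $X$. It has dimension $n+N+1$, and its vertex $B\simeq\proj^N$ is the locus where those coordinates vanish. The variety $X_f$ is the zero set in $C$ of the $N+1$ forms $f_i(t)-\widehat\pi_i(\xi)$ of degree $d$, and it is disjoint from $B$. So $C\setminus X_f$ is a union of $N+1$ affine open sets, and its cohomology with constructible coefficients vanishes in degrees above $n+2N+1$ \cite[VI.7.2]{Milne}. Apply this to the extension by zero of $\Ql$ from $C^\circ\setminus X_f$, where $C^\circ=C\setminus B$.

Locally over $X$, the open set $C^\circ$ is the product of $X$ with the quotient of $\mathbf{A}^{N+1}$ by the scalar action of $\mu_d$. It is therefore a $\Ql$-homology manifold, and its compactly supported cohomology is $H^{j}_{\mathrm c}(C^\circ)=H^{j-2N-2}(X)$. By duality on $C^\circ$, its cohomology with supports in the smooth subvariety $X_f$ is $H^{j-2N-2}(X_f)$ in degree $j$. The exact sequence of cohomology with supports in $X_f$, and the vanishing above, now show that
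\[
H^{j-2N-2}(X_f)\longrightarrow H^{j-2N-2}(X)
\]
is injective for $j-1>n+2N+1$. Taking $j=n+2N+3$ gives $b_{n+1}(X_f)\leq b_{n+1}(X)$. By Poincar\'e duality, $b_{n-1}(X_f)\leq b_{n-1}(X)=2$. This proves (b).

Finally, let $h=\pi_f^*\OO(1)$, which is ample. The class $\OO_X(1)$ pulls back to $dh$, and $\omega_X=\OO_X(-(N+1)/2)$ in both cases. The morphism $X_f\to X$ is a base change of $f$, so its relative canonical class is $(N+1)(d-1)h$. Hence
\[
K_{X_f}=\tfrac12(N+1)(d-2)\,h.
\]
This is ample for $d\geq3$, and $K_{X_f}^n$ tends to infinity with $d$.
\end{proof}

\medskip
\noindent\textbf{Problem.} Is one of the sets $Z$ of Theorem \ref{main} the zero set of a section of a vector bundle of rank two on $\proj^{n+2}$? By part (a) there is no local obstruction. By part (c) such a bundle could not split, so it would contradict Hartshorne's conjecture on bundles in characteristic two. The difficulty is that the pairs of local equations found above define different multiple structures on $Z$. We do not know whether they can be changed so as to glue.

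\section{Appendix}

We write out the sevenfold in coordinates. In Zorn's model, and in characteristic two, an octonion of trace zero is a triple $(s,u,v)$ with $s\in k$ and $u,v\in k^3$. The unit is $(1,0,0)$ and the norm is $s^2+u\cdot v$. For $x=(s,u,v)$ and $y=(t,u',v')$, the ten equations of $Y\subset\proj^{13}$ are
\begin{gather*}
s^2=u\cdot v,\qquad t^2=u'\cdot v',\qquad st=u\cdot v'=v\cdot u',\\
su'+tu=v\times v',\qquad sv'+tv=u\times u'.
\end{gather*}
Take $a=(0,0,\varepsilon)$ and $b=(0,\varepsilon,0)$, where $\varepsilon=(1,0,0)\in k^3$. Then $X_7$ is the section $u_1=v_1'$. Denote this common value by $r$. The set $D$ is given by
\begin{align*}
r^2&=u_2v_2'+u_3v_3'+v_1u_1'+v_2u_2'+v_3u_3',\\
s^2&=rv_1+u_2v_2+u_3v_3,\\
t^2&=ru_1'+u_2'v_2'+u_3'v_3'.
\end{align*}
These equations determine first $r$, and then $s$ and $t$, from the remaining ten coordinates. The injective morphism of Theorem \ref{main} is
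\[
\pi=[u_2:u_3:v_1:v_2:v_3:u_1':u_2':u_3':v_2':v_3'].
\]

\end{document}
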